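\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{\mathbb{R}}
\def\V{\mathcal{V}}
\def\C{\mathcal{C}}
\def\A{\mathcal{A}}
\def\J{\mathcal{J}}
\def\K{\mathcal{K}}
\def\N{\mathcal{N}}
\def\U{\mathcal{U}}
\def\HH{\mathcal{H}}
\def\OO{\mathcal{O}}

\title{Homoclinic Geodesics on Generic Analytic Hypersurfaces:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
How much perturbation theory is needed to produce a transverse homoclinic orbit in the geodesic flow of a real-analytic closed hypersurface? We show that one first-variation formula is enough, and obtain short proofs of two theorems of Clarke:
\begin{itemize}
\item on a $C^\omega$-generic closed hypersurface of $\R^n$, $n\ge3$, a nonhyperbolic closed geodesic forces a transverse homoclinic orbit;
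\item among analytic strictly convex surfaces in $\R^3$, those with a transverse homoclinic orbit are $C^\omega$-open and dense.
\end{itemize}
The underlying Kupka--Smale theorem is proved for jets of every order, and both consequences are derived from it using only classical results.
\end{abstract}

\section{Introduction}

Hypersurfaces whose geodesics can be found by quadrature, such as ellipsoids and surfaces of revolution, are expected to be exceptional. At the other extreme are those whose geodesic flow has a transverse homoclinic orbit, and hence a horseshoe \cite{KH}. Such an orbit survives small perturbations, so the problem is to create one. Clarke \cite{Cl} did this under two restrictions at once: the metric may be changed only by moving the hypersurface, and the motion must be real-analytic. This paper gives a simpler proof of his results.

\subsection{Main Results}

Fix $d\ge1$. Let $\V$ be the set of real-analytic $Q:\R^{d+2}\to\R$ whose zero set $M(Q)$ is a closed hypersurface along which $\nabla Q\neq0$. Let $\V^c\subset\V$ correspond to the strictly convex hypersurfaces, those with definite second fundamental form. As in \cite{Cl}, $\V$ carries the real-analytic topology, in which nearness on a compact set means uniform nearness of holomorphic extensions on a complex neighbourhood of it. A \emph{residual} set is a countable intersection of open dense sets.

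Geodesics have unit speed for the induced metric. A closed geodesic is a periodic orbit in $T^1M$ taken with its least period, and its \emph{multipliers} are the eigenvalues of its linearised Poincar\'e map. It is \emph{hyperbolic} if no multiplier has modulus $1$. A \emph{connection} is a nonperiodic orbit in $W^u(\gamma)\cap W^s(\eta)$, where $\gamma,\eta$ are hyperbolic. It is \emph{homoclinic} if $\gamma=\eta$, and \emph{transverse} if these manifolds are transverse along it in $T^1M$. Let $\HH\subset\V$ be the open set of $Q$ for which $M(Q)$ has a transverse homoclinic connection.

\begin{theorem}[Clarke]\label{t1}
There is a residual and dense set $\V_0\subset\V$ such that every $Q\in\V_0$ with a nonhyperbolic closed geodesic on $M(Q)$ belongs to $\HH$.
\end{theorem}

\begin{theorem}[Clarke]\label{t2}
If $d=1$, then $\HH\cap\V^c$ is open and dense in $\V^c$.
\end{theorem}

\subsection{Main Ideas of the Proof}

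Let $J^k_s(d)$ be the Lie group of $k$-jets of symplectic maps of $(\R^{2d},0)$. Both theorems rest on the following one, whose proof occupies most of \cite{Cl}.

\begin{theorem}[Clarke]\label{t3}
Let $k\ge1$, and let $\J\subset J^k_s(d)$ be open, dense and invariant under conjugation. For all $Q$ in a residual and dense subset of $\V$:
\begin{enumerate}[(i)]
\item each closed geodesic of $M(Q)$ has a Poincar\'e map with $k$-jet in $\J$;
\item each connection on $M(Q)$ is transverse.
\end{enumerate}
\end{theorem}

Write the hypersurface locally as a graph $z=h(t,y)$, and add a function $u$ to $h$. To first order, the Poincar\'e map is composed with the Hamiltonian flow of
\[
S_u(\zeta)=\int u\,z''\,ds,
\]
the integral being taken along the geodesic with initial condition $\zeta$. Concentrating $u$ near one value of $t$ makes the leading term of $S_u$ a prescribed power of a linear form. We use this in three ways.
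\begin{itemize}
\item First powers move an orbit in any direction. With Sard's theorem, this gives nondegeneracy and transversality.
\item Squares move finitely many of the linear forms themselves in any direction, and so put them in general position.
\item Powers of linear forms in general position span all polynomials, so the whole $k$-jet can then be moved in any direction.
\end{itemize}
Each item says that a continuous linear map onto a finite-dimensional space is surjective. Such a map stays surjective on any dense subspace, so analytic perturbations need no separate treatment.

For Theorems \ref{t1} and \ref{t2} we prove one proposition about area-preserving maps of the sphere. It applies to a Birkhoff annulus, and to a two-dimensional centre manifold. A resonant bifurcation reduces larger centre manifolds to that case.

\subsection{Comparison to Existing Results}

For smooth perturbations of a metric, Theorem \ref{t3} is due to Abraham \cite{Ab}, Anosov \cite{An}, Klingenberg and Takens \cite{KT}, and Contreras and Paternain \cite{CP}. Part (i) for smooth hypersurfaces is due to Stojanov and Takens \cite{St,ST}. The proof in \cite{Cl} imports Anosov's induction on the period, general position results from \cite{ST} and \cite{CM}, and a perturbation theorem of Robinson \cite{Ro}. None of these is assumed here.

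Several of our ideas are borrowed. Putting the linearised flow in general position before perturbing higher jets is the plan of \cite{KT}, and the use of powers of a single coordinate comes from \cite{CM}. Moving an orbit by a concentrated perturbation is the argument of \cite{An,Cl}. Aslani and Bernard \cite{AB}, building on \cite{RR}, treat $1$-jets for perturbations by potentials through a weak openness property like our Proposition \ref{jets}. They also replace induction on the period by a countable union of closed sets, as we do. Our passage to analytic perturbations is an infinitesimal form of the method of Broer and Tangerman \cite{BT} used in \cite{Cl}.

Clarke deduces Theorem \ref{t1} by the argument of Contreras \cite{Co}, which builds on \cite{Ar,LC,Ze} and lowers the number of elliptic multipliers. We keep that strategy, but use a subharmonic bifurcation of the kind studied by Meyer \cite{Me}. He deduces Theorem \ref{t2} from theorems of Mather \cite{Ma} and of Knieper and Weiss \cite{KW} on a Birkhoff annulus. Our Proposition \ref{sphere} is a weak form of these and of the results of \cite{OC}. Its proof is assembled from arguments of Cartwright and Littlewood \cite{CL}, Mather \cite{Ma} and Oliveira \cite{Ol}. Contreras and Oliveira \cite{CO} have since proved a much stronger theorem for surfaces, by deeper methods.

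\subsection{Novel Contributions of This Paper}

The step that appears to be new is the use of squares. It shows that the general position needed for higher jets is reached through a submersion at \emph{every} nondegenerate closed geodesic. This removes the need for control theory or for a previously known smooth theorem, and lets one formula do all the perturbation theory, with no Fermi coordinates. The dynamical part is shortened by seeking only one homoclinic orbit: choosing a branch with minimal closure replaces Mather's theorem.

Sections \ref{s2}--\ref{s5} prove Theorem \ref{t3}. A reader who grants the dynamical results quoted in \cite{Cl} can stop there. Sections \ref{s6} and \ref{s7} prove Theorems \ref{t1} and \ref{t2} without those results.

\section{Geometry and Perturbations}\label{s2}

\subsection{Thin Sets}

Give $\C=C^\infty(\R^{d+2})$ the topology of locally uniform convergence of all derivatives. It is metrisable and second countable, and the inclusion $\V\to\C$ is continuous by Cauchy's estimates. For $Q\in\C$ near $Q_0\in\V$, we consider only the part of $\{Q=0\}$ near $M(Q_0)$.

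A Banach space $B$ is \emph{admissible} if it is continuously included in $\C$ as a dense subspace. A closed set $\A\subset\C$ is \emph{thin} if, for every $Q\in\A$ and every admissible $B$, there are arbitrarily small $\psi\in B$ with $Q+\psi\notin\A$. A property of $Q\in\V$ is \emph{typical} if it holds outside a countable union of thin sets.

\begin{lemma}\label{baire}
For each $Q\in\V$ there are an admissible $B$ and an open ball $\OO\subset Q+B$ centred at $Q$ that is continuously included in $\V$, and in $\V^c$ if $Q\in\V^c$. A typical property holds on a residual subset of $\V$ that is dense in each such ball, and hence dense in $\V$ and in $\V^c$.
\end{lemma}

\begin{proof}
If the integers $k_n$ increase fast enough, the entire function
\[
\rho(x)=\exp\Big(-\sum_{n\ge1}(x\cdot x/n)^{k_n}\Big)
\]
satisfies $0<\rho(x)e^{|x|}\le|Q(x)|$ for all large real $x$. Let $B$ consist of the products $\rho\varphi$, where $\varphi$ is entire, real on $\R^{d+2}$, and has finite norm $\sup_{\mathbb C^{d+2}}|\varphi(x)|e^{-|x|}$. Every polynomial $\varphi$ is allowed, so $B$ is admissible. Adding a small element of $B$ to $Q$ creates no distant zeros and deforms $M(Q)$ slightly. Convergence in $B$ implies locally uniform convergence on $\mathbb C^{d+2}$. This proves the first assertion.

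A thin set meets each $\OO$ in a closed nowhere dense set. So its complement in $\V$ is open and dense, and Baire's theorem in $\OO$ gives the rest.
\end{proof}

The maps of $Q$ used below are built from flows, implicit functions and local stable manifolds. Each depends only on the restriction of $Q$ to a fixed ball. Each is $C^1$, jointly with its other arguments, for the $C^r$ norm on that ball when $r$ is large. Call such maps \emph{regular}. Since an admissible $B$ is dense, we have the following principle.
\begin{quote}
$(*)$ If a regular map into a finite-dimensional manifold has surjective derivative at $Q$, then so does its restriction to $Q+B$.
\end{quote}

\begin{lemma}\label{sard}
Let $\Phi(Q,x)\in\R^{2d}$ be regular near $(Q_0,x_0)\in\C\times\R^{2d}$, with $D_Q\Phi(Q_0,x_0)$ surjective. There are neighbourhoods $\U$ of $Q_0$ and $W$ of $x_0$ such that the following set is thin:
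\[
\{Q\in\U:\ \Phi(Q,x)=0\text{ and }\det D_x\Phi(Q,x)=0\text{ for some }x\in W\}.
\]
\end{lemma}

\begin{proof}
Take $\U$ closed and $W$ compact, with $D_Q\Phi$ surjective on $\U\times W$. The set is then closed. Fix $Q\in\U$ and an admissible $B$. By $(*)$ and compactness, there is a finite-dimensional $E\subset B$ on which $D_Q\Phi(Q,x)$ is surjective for all $x\in W$. Near $\{0\}\times W$, the zeros $(\psi,x)\in E\times\R^{2d}$ of $\Phi(Q+\psi,x)$ form a $C^1$ manifold of dimension $\dim E$. By Sard's theorem its projection to $E$ has arbitrarily small regular values $\psi$. For these, $Q+\psi$ is outside the set.
\end{proof}

\subsection{Boxes}

Let $c$ be a closed geodesic or a connection on $M(Q)$. A \emph{box} for $c$ is a set $\Pi=[0,\tau]\times[-\tau,\tau]^{d+1}$, in Euclidean coordinates $(t,y,z)\in\R\times\R^d\times\R$, with these properties:
\begin{itemize}
\item in $\Pi$ we have $\partial_zQ\ne0$, and $M(Q)$ is a graph $z=h(t,y)$ with $|h|<\tau/2$;
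\item $c$ crosses $\Pi$ only once (per period, if closed), as a graph over $0\le t\le\tau$ with $|y|<\tau/2$;
\item $z''\ne0$ along this crossing, where primes denote arclength derivatives;
\item if $c$ is a connection, its two limiting closed geodesics miss $\Pi$.
\end{itemize}

\begin{lemma}\label{box}
If $Q\in\V$, a box for $c$ can be placed on any given arc of $c$.
\end{lemma}

\begin{proof}
A geodesic never retraces itself backwards, since $c(s)\equiv c(a-s)$ would give $c'(a/2)=0$. So distinct passages of $c$ through a point have nonparallel velocities. The same holds where a connection meets a closed geodesic. The pairs of times giving such intersections are therefore isolated, and so countable. Also $c''$ has countably many zeros, because $c$ is analytic and is not a straight line.

Choose a time $s_0$ in the given arc outside these countable sets. For each $\epsilon>0$, the point $c(s_0)$ is at positive distance from the part of $c$ outside $c((s_0-\epsilon,s_0+\epsilon))$, and from any limiting closed geodesics. Take coordinates with $c(s_0)=0$, $c'(s_0)=\partial_t$ and $T_0M=\{z=0\}$. Since $c''(s_0)$ is normal and nonzero, $z''(s_0)\ne0$. Any small $\tau$ now works.
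\end{proof}

\subsection{The First Variation}

Here $Q$ need only be smooth. Fix a box for $c$. The geodesics near $c$ in the box are the extremals $y(t)$ of
\[
\mathcal L=(1+|\dot y|^2+\dot z^2)^{1/2},\qquad \dot z=h_t+h_y\cdot\dot y.
\]
This Lagrangian is strictly convex in $\dot y$. With $p=\partial\mathcal L/\partial\dot y$, the extremals solve Hamilton's equations for a function $H(t,y,p)$. Let $T_t(\zeta)=(y_t(\zeta),p_t(\zeta))$ be the symplectic transition map from time $0$ to time $t$, and let $\zeta_0$ be the initial condition of $c$. Write $X_S$ for the Hamiltonian vector field of a function $S$.

For $u\in C_c^\infty((0,\tau)\times(-\tau,\tau)^d)$ put $\psi_u=-u(t,y)\chi(z)\partial_zQ$, where $\chi\in C_c^\infty((-\tau,\tau))$ equals $1$ on $[-\tau/2,\tau/2]$. Replacing $Q$ by $Q+\epsilon\psi_u$ replaces $h$ by $h+\epsilon u+O(\epsilon^2)$, and changes nothing outside the box. Let $\delta_u$ denote the derivative at $\epsilon=0$.

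At corresponding points of the Legendre transform,
\[
\delta_uH=-\delta_u\mathcal L=-\frac{\dot z}{\mathcal L}\,\frac{d}{dt}u(t,y(t)).
\]
Clearly $\delta_uT_t=0$ for $t$ before the support of $u$. For $t$ after it, variation of constants gives $\delta_uT_t=DT_t\cdot X_S$, where $S$ is the integral of $\delta_uH$ along the unperturbed solution. We integrate by parts, noting that $\dot z/\mathcal L=z'$ and $\frac d{dt}z'=\mathcal Lz''$. The result is
\begin{equation}\label{var}
\delta_uT_t=DT_t\cdot X_{S_u},\qquad
S_u(\zeta)=\int_0^\tau u(t,y_t(\zeta))\,a(t,\zeta)\,dt,\qquad a=\mathcal Lz''\neq0.
\end{equation}

Let $\Lambda_t\subset(\R^{2d})^*$ be the space of linear forms $\zeta\mapsto e\cdot Dy_t(\zeta_0)\zeta$ with $e\in\R^d$.

\begin{lemma}\label{powers}
Let $I\subset(0,\tau)$ be a nonempty open interval.
\begin{enumerate}[(a)]
\item The spaces $\Lambda_t$, $t\in I$, span $(\R^{2d})^*$.
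\item If $t_*\in I$, $\xi\in\Lambda_{t_*}$ and $j\ge1$, there is a $u$ supported in $\{t\in I\}$ with
\[
S_u(\zeta_0+\zeta)=\xi(\zeta)^j+O(|\zeta|^{j+1}).
\]
\end{enumerate}
In particular, $X_{S_u}(\zeta_0)$ takes every value in $\R^{2d}$ as $u$ varies.
\end{lemma}

\begin{proof}
(a) A vector annihilated by these spaces generates a solution of the linearised equations whose $y$-component vanishes on $I$. Its $\dot y$-component, and hence its $p$-component, also vanishes on $I$. So the solution is zero.

(b) Let $e$ represent $\xi$. Take $u=\varphi(t)\,\big(e\cdot(y-y_t(\zeta_0))\big)^j$ near $c$, with $\varphi\in C_c^\infty(I)$, and cut it off in $y$. Up to $O(|\zeta|^{j+1})$, the value $S_u(\zeta_0+\zeta)$ equals
\[
\int\varphi(t)\,a(t,\zeta_0)\,\big(e\cdot Dy_t(\zeta_0)\zeta\big)^j\,dt.
\]
As $\varphi$ varies, these polynomials form a finite-dimensional vector space, which is therefore closed. Concentrating $\varphi$ at $t_*$ shows that it contains $\xi^j$.

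The last assertion follows from (a), from (b) with $j=1$, and from linearity in $u$.
\end{proof}

\section{Generic Nondegeneracy of Closed Geodesics}\label{s3}

Let $Z$ be the set of triples $(Q,\theta,\ell)$ such that $Q\in\V$ and $\theta\in T^1M(Q)$ has least period $\ell$. We topologise it as a subspace of $\C\times\R^{2d+4}\times\R$. It is second countable, so every open cover of a subset of $Z$ has a countable subcover.

Given $(Q_0,\theta_0,\ell_0)\in Z$, choose a box for its closed geodesic. For $(Q,\zeta)$ near $(Q_0,\zeta_0)$, let $P_Q(\zeta)$ be the return to the face $t=0$ after a time near $\ell_0$, in the coordinates $(y,p)$. Each nearby triple in $Z$ gives a fixed point of $P_Q$ near $\zeta_0$, and $P_Q$ is its Poincar\'e map. Now $P_Q$ is $T_\tau$ followed by a map that $\psi_u$ does not affect. So \eqref{var} gives
\begin{equation}\label{varP}
\delta_uP=DP\cdot X_{S_u}.
\end{equation}

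\begin{proposition}\label{nondeg}
Typically, no closed geodesic has $1$ as a multiplier.
\end{proposition}

\begin{proof}
By \eqref{varP} and Lemma \ref{powers}, Lemma \ref{sard} applies to $\Phi(Q,\zeta)=P_Q(\zeta)-\zeta$. So each point of $Z$ has a neighbourhood in which all triples with multiplier $1$ have $Q$ in one thin set. Countably many such neighbourhoods cover $Z$.
\end{proof}

\section{Generic Properties of $k$-Jets}\label{s4}

Keep this notation, and suppose that $1$ is not a multiplier of $(Q_0,\theta_0,\ell_0)$. For $Q$ in an open neighbourhood $\U\subset\C$ of $Q_0$, the map $P_Q$ has a unique fixed point $\zeta_Q$ near $\zeta_0$, and $\Pi$ is a box for the corresponding geodesic. Let $\sigma(Q)\in J_s^k(d)$ be the $k$-jet at $0$ of $\zeta\mapsto P_Q(\zeta_Q+\zeta)-\zeta_Q$.

\begin{proposition}\label{jets}
Let $Q\in\U$ and let $B$ be admissible. Then $\sigma|_{Q+B}$ is a submersion at points of $Q+B$ arbitrarily near $Q$.
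\end{proposition}

\begin{proof}
We use only functions $u$ with $dS_u(\zeta_Q)=0$. For these, \eqref{varP} and the invertibility of $DP-\mathrm{Id}$ give $\delta_u\zeta_Q=0$.

Let $N$ be the dimension of the space of homogeneous polynomials of degree $k+1$ on $\R^{2d}$. Fix $0=t_0<t_1<\dots<t_N<\tau$, and let $y^1$ be the first coordinate of $y$. Define
\[
\xi_i(Q)=dy^1_{t_i}(\zeta_Q)\in\Lambda_{t_i}\setminus\{0\},\qquad i=1,\dots,N.
\]

\emph{Step 1: the map $(\xi_1,\dots,\xi_N):\U\to((\R^{2d})^*)^N$ is a submersion.}
Fix $i$. Given $t\in(t_{i-1},t_i)$ and $\xi\in\Lambda_t$, Lemma \ref{powers}(b) provides a $u$ supported between $t_{i-1}$ and $t_i$ for which $S_u$ has leading term $\xi^2$. Then $\delta_u\xi_l=0$ for $l<i$. Differentiating \eqref{var} at $\zeta_Q$ gives
\[
\delta_u\xi_i=\xi_i\circ DX_{\xi^2}=2\,\xi_i(X_\xi)\,\xi.
\]
The linear functional $\xi\mapsto\xi_i(X_\xi)$ is nonzero. By Lemma \ref{powers}(a), it is nonzero on $\Lambda_t$ for some $t\in(t_{i-1},t_i)$, and hence for all $t$ in a subinterval $I$. For $t\in I$, the vectors $\xi_i(X_\xi)\xi$ with $\xi\in\Lambda_t$ span $\Lambda_t$. By Lemma \ref{powers}(a) applied to $I$, together they span $(\R^{2d})^*$. Thus $\delta_u\xi_i$ can be prescribed while $\delta_u\xi_l=0$ for all $l<i$. The derivative is surjective by triangularity.

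\emph{Step 2: general position.}
The $(k+1)$st powers of linear forms span the homogeneous polynomials of degree $k+1$. So the $N$-tuples whose $(k+1)$st powers fail to be a basis form the zero set of a nonzero polynomial. By Step 1 and $(*)$, after an arbitrarily small change of $Q$ in $Q+B$, the $\xi_i^{k+1}$ form a basis. Differentiating repeatedly in a fixed direction shows that the $\xi_i^j$ then span the homogeneous polynomials of each degree $j\le k+1$.

\emph{Step 3: $\sigma$ is a submersion at this new $Q$.}
By Step 2 and Lemma \ref{powers}(b), the Taylor terms of $S_u$ at $\zeta_Q$ of degrees $2,\dots,k+1$ can be prescribed one degree after another. By \eqref{varP}, $\delta_u\sigma$ therefore runs through the $k$-jets of $DP\cdot X_S$ for all polynomials $S$ with terms of these degrees. These jets form the tangent space of $J_s^k(d)$ at $\sigma(Q)$. Now apply $(*)$.
\end{proof}

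\section{Transversality and the Kupka--Smale Theorem}\label{s5}

\begin{proposition}\label{trans}
Typically, every connection is transverse.
\end{proposition}

\begin{proof}
Near a hyperbolic point of $Z$, the local unstable and stable manifolds of $\zeta_Q$ are graphs over fixed open $d$-discs. Their parametrisations $W^u(Q,x)$ and $W^s(Q,x)$ are regular. Countably many such families $W_i^u,W_i^s$ account for all hyperbolic points of $Z$. Every connection is then described by two indices $i,j$ and a quadruple $(Q,x,x',\ell)$ with $\ell>0$: the orbit of $W_i^u(Q,x)$ reaches $W_j^s(Q,x')$ after time $\ell$.

Fix $i,j$ and one quadruple $(Q_0,x_0,x_0',\ell_0)$. By Lemma \ref{box}, put a box on the arc between these two points. For nearby data, follow $W_i^u(Q,x)$ forwards along this arc to a point $A(Q,x)$ of the face $t=0$. Follow $W_j^s(Q,x')$ backwards to a point $A'(Q,x')$ of the face $t=\tau$. Set
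\[
\Phi(Q,x,x')=T_\tau(A(Q,x))-A'(Q,x'),
\]
where $T_\tau$ is the transition map of $Q$. Each nearby quadruple gives a zero of $\Phi$. Its connection is transverse exactly when $D_{(x,x')}\Phi$ is invertible.

The perturbation $\psi_u$ touches neither the limiting closed geodesics nor the two halves of the connection outside the box. These halves therefore stay in the unstable and stable manifolds, so $A(\cdot,x_0)$ and $A'(\cdot,x'_0)$ do not move. Hence $\delta_u\Phi=DT_\tau\cdot X_{S_u}(\zeta_0)$, which is arbitrary by Lemma \ref{powers}. By Lemma \ref{sard}, all nearby nontransverse quadruples have $Q$ in one thin set. For each $i,j$, countably many such neighbourhoods cover the quadruples.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
In the setting of Section \ref{s4}, let $\U'\subset\U$ be a closed neighbourhood of $Q_0$. The set $\{Q\in\U':\sigma(Q)\notin\J\}$ is closed because $\J$ is open. It is thin by Proposition \ref{jets}, because $\J$ is dense and submersions are open. Countably many of these sets account for all points of $Z$ that have jet outside $\J$ and no multiplier $1$. With Proposition \ref{nondeg}, this shows that (i) is typical. So is (ii), by Proposition \ref{trans}. Lemma \ref{baire} finishes the proof.
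\end{proof}

\section{Homoclinic Points on the Sphere}\label{s6}

Let $f$ be an orientation-preserving homeomorphism of $\mathbb S^2$ that preserves a finite measure which is positive on nonempty open sets. We call a fixed point $q$:
\begin{itemize}
\item \emph{stable} if it has arbitrarily small invariant neighbourhoods;
\item a \emph{flip} if $f$ is locally conjugate to $(x,y)\mapsto(-2x,-y/2)$;
\item a \emph{saddle} if finitely many arcs from $q$ cut a neighbourhood into closed sectors, on each of which the germ of $f$ is conjugate to that of $(x,y)\mapsto(2x,y/2)$ on the quadrant $x,y\ge0$.
\end{itemize}
Each arc at a saddle extends by iteration to a \emph{branch}. This is an injective curve $L:\R\to\mathbb S^2$ with $L(-\infty)=q$, and with $f(L(t))=L(t+1)$ (unstable) or $f(L(t))=L(t-1)$ (stable). Distinct branches of the same type are disjoint. Let $\omega(L)$ be the limit set of $L(t)$ as $t\to+\infty$.

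We use Carath\'eodory's theory in the following form \cite[Ch.~2]{Po}. Let $U$ be a component of the complement of a continuum with more than one point. A \emph{crosscut} is an open arc in $U$ with both ends on $\partial U$; it divides $U$ into two sides. Adding the circle of prime ends makes $U$ a closed disc, to which every homeomorphism of $\mathbb S^2$ preserving $U$ extends. Each prime end has a basis of neighbourhoods cut off by crosscuts whose diameters in $\mathbb S^2$ tend to $0$. Where the continuum is locally an arc, a side of that arc facing $U$ is an arc of prime ends.

\begin{proposition}\label{sphere}
Suppose that $f$ has finitely many fixed points, that each is stable, a flip or a saddle, and that at least one is a saddle. Suppose that no stable branch shares an arc with an unstable branch. Then some saddle has a stable and an unstable branch that meet.
\end{proposition}

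\begin{proof}
We begin with an observation. Let $g$ be a power of $f$ preserving $U$, and let $c$ be a crosscut with sides $V,V'$. Then
\begin{equation}\label{cut}
gV\cap V\ne\emptyset\ \text{ and }\ gV'\cap V'\neq\emptyset\quad\Longrightarrow\quad gc\cap c\ne\emptyset .
\end{equation}
Otherwise $gc\subset V$, say. The connected set $V'\cup c$ misses $gc$ and meets $gV'$, so it lies in $gV'$. Being open, $gV'$ also contains a nonempty open part of $V$. So it has larger measure than $V'$, which is impossible.

\emph{Step 1: an invariant continuum $X$ that meets a branch $L$ contains it.}
The set $\{t:L(t)\in X\}$ is closed, nonempty and invariant under integer translation. A complementary interval would give a crosscut $c$, of some component $U$ of $\mathbb S^2\setminus X$, that is disjoint from all its iterates. Poincar\'e recurrence for $f\times f$ on $V\times V'$ gives $g=f^j$, $j\ge1$, satisfying the hypothesis of \eqref{cut}. In particular $gU=U$, and \eqref{cut} gives a contradiction.

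\emph{Step 2: for every branch $L$, the set $\omega(L)$ contains a saddle.}
Suppose not, and let $p=L(-\infty)$. The closed invariant set $\omega(L)$ misses $p$, so it misses $L$. Thus $X=\overline L$ is locally an arc along $L$. The component $U$ of $\mathbb S^2\setminus X$ on the left of $L$ is invariant. The left side of $L$ is an invariant open arc of prime ends, and its endpoint $e$ at $t=+\infty$ is a fixed prime end.

Take crosscuts $c_n$, with diameters tending to $0$, that cut off a basis of neighbourhoods of $e$. For large $n$, one end of $c_n$ is a point $L(t_n)$ with $t_n\to+\infty$. Along a subsequence, $c_n$ therefore converges to a point $q\in\omega(L)$. The side of $c_n$ near $e$ meets its image because $e$ is fixed. The other side meets its image for large $n$, because these sides exhaust $U$. By \eqref{cut}, $fc_n\cap c_n\ne\emptyset$, and so $f(q)=q$.

The point $q$ is not stable, since every invariant neighbourhood of $q$ meets $L$ and so has $p$ in its closure. Suppose $q$ is a flip. The continuum $X$ has points other than $q$ arbitrarily near $q$. They lie on the local axes, or else their iterates accumulate there. So $X$ meets a branch of $f^2$ at $q$. By Step 1 for $f^2$ and invariance under $f$, it contains a whole local axis. For large $n$, the arc $c_n$ lies on one side of this axis and $fc_n$ on the other, contradicting $fc_n\cap c_n\ne\emptyset$. Hence $q$ is a saddle after all.

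\emph{Step 3: two adjacent branches enter the sector between them.}
Among the finitely many branches, choose $L$ with $X=\overline L$ minimal under inclusion. By Step 2, $L(t_n)$ tends to a saddle $q$ for some $t_n\to+\infty$. For large $n$, the curve $L$ near $t_n$ avoids the local arcs at $q$ of its own type, by disjointness and injectivity. It shares no arc with those of the other type. After changing $t_n$ slightly and taking a subsequence, all $L(t_n)$ lie in the interior of one sector.

Their iterates accumulate on both branches $L^u,L^s$ bounding this sector. By Step 1, $X$ contains $L^u$ and $L^s$. By minimality, $\overline{L^u}=\overline{L^s}=X$. So both branches meet the interior of the sector arbitrarily near $q$.

\emph{Step 4: these branches meet.}
Suppose they do not. Scale the sector coordinates so that the conjugacy holds on $[0,2]^2$, and let
\[
R=\{(x,y)\in[0,1]^2: xy\le1/8\}.
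\]
Let $a$ be the first return of $L^u$ to $R$ after it leaves along the $x$-axis. Then $a$ lies on neither axis. We have $y(a)>1/2$, since otherwise $f^{-1}(a)$ would be an earlier return. Thus $y(a)>x(a)$. Likewise the first return $b$ of $L^s$ lies off the axes and has $x(b)>y(b)$.

Close the arc of $L^u$ from $q$ to $a$ by the straight segment $[a,q]\subset R$. Close the arc of $L^s$ from $q$ to $b$ by $[b,q]\subset R$. The two Jordan curves meet only at $q$. They cross there, because their four ends occur in the order $x$-axis, $[q,b]$, $[q,a]$, $y$-axis. This contradicts the Jordan curve theorem.
\end{proof}

\section{Generic Existence of Transverse Homoclinic Orbits}\label{s7}

We recall the Birkhoff normal form to third order. Let a symplectic germ $P$ have simple eigenvalues. Let $\lambda$ be one of modulus $1$ such that $1,\lambda^2,\lambda^3$ are not eigenvalues. Then, in suitable symplectic coordinates $(v,w)\in\mathbb C\times\R^{2d-2}$,
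\begin{equation}\label{bnf}
P(v,0)=\big(\lambda v\,e^{i\beta|v|^2},0\big)+O(|v|^4),\qquad\beta\in\R .
\end{equation}
The condition $\beta\ne0$ is an open, conjugation-invariant condition on the $3$-jet. Composing with the flow of $|v|^4$ changes $\beta$ and leaves the linear part unchanged.

Let $\J_0$ be the set of $3$-jets with simple eigenvalues such that, if exactly two eigenvalues $\lambda,\bar\lambda$ have modulus $1$, then $\lambda^3\ne1$, $\lambda^4\ne1$ and $\beta\ne0$. For $m\ge1$, let $\J_m$ be the set of $3$-jets with no eigenvalue an $m$th root of unity. All these sets are open, dense and invariant. By Section \ref{s5}, the conclusions of Theorem \ref{t3} typically hold for all of them at once. Let $\K$ be the resulting residual set from Lemma \ref{baire}.

For $Q\in\K$, transversality allows only countably many connections between two given closed geodesics. So stable and unstable branches in a section never share an arc.

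For $1\le q\le d$, let $\N_q\subset\V$ be the set of $Q$ having a closed geodesic with simple multipliers, exactly $2q$ of them of modulus $1$. This set is open, since simple eigenvalues of a symplectic matrix cannot leave the unit circle.

\subsection{One Elliptic Pair}

\begin{lemma}\label{one}
$\K\cap\N_1\subset\HH$.
\end{lemma}

\begin{proof}
Restrict the Poincar\'e map $P$ to a two-dimensional centre manifold of class $C^r$, with $r$ large. The restriction preserves area and has first Birkhoff coefficient $\beta\ne0$. Moser's twist theorem \cite{Mo} says that such a fixed point is surrounded by arbitrarily small invariant circles, with infinitely many different irrational rotation numbers. Let $D$ be the disc bounded by a small one. The Poincar\'e--Birkhoff theorem, applied between two circles, gives a second periodic point in $D$, say of period $m$. Put $f=P^m|_D$.

Since $Q\in\K$, the fixed points of $f$ are nondegenerate. They are interior, finite in number, and have indices $\pm1$ with sum $1$. There are at least two, so one has index $-1$ and is a saddle.

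As $D$ is small, the $2d-2$ multipliers normal to $D$ at any periodic point in $D$ are off the unit circle. So a hyperbolic fixed point of $f$ belongs to a hyperbolic closed geodesic, and it is a saddle or a flip by the Grobman--Hartman theorem. An elliptic fixed point of $f$ has $D$ as a centre manifold, and is stable by the definition of $\J_0$ and Moser's theorem.

Double $D$ along its boundary and apply Proposition \ref{sphere}. We obtain a homoclinic connection, which is transverse because $Q\in\K$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

\begin{lemma}\label{lower}
$\N_q\subset\overline{\N_{q-1}}$ for $2\le q\le d$.
\end{lemma}

\begin{proof}
Let $Q\in\N_q$. All perturbations below are arbitrarily small and lie in the ball $\OO$ of Lemma \ref{baire}. By Proposition \ref{jets} with $k=3$, the map $\sigma$ is a submersion on an open set near $Q$, whose image is an open set of jets. In that set we can therefore choose $Q_0$ such that:
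\begin{itemize}
\item the linear part of $\sigma(Q_0)$ is $\lambda\oplus A$, where $\lambda$ is a root of unity of order $m\ge5$;
\item $A^m$ has simple eigenvalues, $2q-2$ of them of modulus $1$;
\item $\beta\ne0$ in \eqref{bnf}.
\end{itemize}
Here $\pm1$ are not eigenvalues of $A^m$, since they would have even multiplicity. So \eqref{bnf} does apply.

For functions near $Q_0$, translate the continued fixed point to $0$, use the coordinates $(v,w)$ of $Q_0$, and put $F=P^m$. Since $-1$ is not an eigenvalue of $DF(0)$, the map $F$ has a Poincar\'e generating function $G$ near $0$:
\[
F(\zeta)-\zeta=\Omega\,\nabla G\big(\tfrac12(\zeta+F(\zeta))\big),
\]
where $\Omega$ is the standard symplectic matrix. The fixed points of $F$ are the critical points of $G$. At such a point,
\begin{equation}\label{det}
D^2G=2\,\Omega^{-1}(DF-\mathrm{Id})(DF+\mathrm{Id})^{-1}.
\end{equation}
For $Q_0$ we have $DF(0)=\mathrm{Id}\oplus A^m$, so $D^2G(0)=0\oplus G_{ww}$ with $G_{ww}$ invertible. For all functions near $Q_0$ we can thus solve $G_w=0$ for $w=w(v)$, and put $g(v)=G(v,w(v))$. Critical points of $g$ give fixed points of $F$, and there $\det D^2G=\det G_{ww}\det D^2g$.

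At these points $DF$ has two eigenvalues $\nu^{\pm1}$ near $1$, and the rest are near those of $A^m$. Take determinants in \eqref{det}. The factor coming from the latter eigenvalues has the sign of $\det G_{ww}$, by continuity from $Q_0$. Hence
\begin{equation}\label{sign}
\operatorname{sign}\det D^2g=\operatorname{sign}(2-\nu-\nu^{-1}).
\end{equation}

For $Q_0$, equation \eqref{bnf} gives $\nabla G(v,0)=(b|v|^2v,0)+O(|v|^4)$ with $b=\pm m\beta$. So $w(v)=O(|v|^4)$ and $\nabla g=b|v|^2v+O(|v|^4)$. Replacing $g$ by $-g$ if necessary, $\nabla g$ points outwards on the boundary of a small disc $\Delta$. This persists near $Q_0$.

Since $\sigma$ is open at $Q_0$, there is a nearby $Q_1$ with linear part $e^{is}\lambda\oplus A$, for any small $s$. By \eqref{det}, $D^2g(0)=\pm2\tan(ms/2)\,\mathrm{Id}$. Choose the sign of $s$ so that $0$ is a nondegenerate local maximum. Finally choose $Q_2\in\K$ so near $Q_1$ that a local maximum persists.

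For $Q_2$, the function $g$ is Morse on $\Delta$ by \eqref{sign}. It has a local maximum and an interior minimum. The indices of its gradient sum to $1$, so it also has a critical point with $\det D^2g<0$. By \eqref{sign}, $\nu$ is real and different from $1$ there. Thus $DF$ has simple eigenvalues, exactly $2q-2$ of them of modulus $1$. As $DF$ is a power of the linearised Poincar\'e map of the corresponding closed geodesic, $Q_2\in\N_{q-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Since $\N_1$ is open and $\K$ is dense, Lemma \ref{one} gives $\N_1\subset\overline\HH$. By Lemma \ref{lower}, $\N_q\subset\overline\HH$ for every $q$. The boundary of the open set $\HH$ is closed and nowhere dense, so $\V_0=\K\setminus\partial\HH$ is residual and dense. If $Q\in\V_0$ has a nonhyperbolic closed geodesic, then it lies in some $\N_q$. Hence $Q\in\overline\HH\setminus\partial\HH=\HH$.
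\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Let $d=1$. By Lemma \ref{baire}, it suffices to show that $\K\cap\V^c\subset\HH$. Let $Q\in\K\cap\V^c$. By Lemma \ref{one}, we may assume that all closed geodesics are hyperbolic.

A sphere of curvature $K>0$ has a simple closed geodesic $\gamma$ \cite{Gr}. Let $A$ be the open annulus of unit vectors based on $\gamma$ and pointing to one fixed side of it. Birkhoff's theorem \cite[VI.10]{Bi} says that the first return map $F$ is a diffeomorphism of $A$, with bounded return time, preserving an area form of finite total area. Add a point at each end of $A$. Then $F$ extends to a homeomorphism of $\mathbb S^2$ fixing these two poles, which represent $\gamma$ and its reverse. Their local structure is well known (compare \cite{CO}), and we include the argument.

\begin{lemma}\label{pole}
Each pole is a saddle of some power of $F$, with branches in the invariant manifolds of the corresponding closed geodesic.
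\end{lemma}

\begin{proof}
Near the orbit $\gamma$ use coordinates $(s,y,\alpha)$: arclength along $\gamma$, signed distance from $\gamma$, and angle with the parallel curve. Write $\alpha+iy=re^{i\vartheta}$. The geodesic equations are
\[
\dot s=1+O(r),\qquad\dot y=\alpha+O(r^2),\qquad\dot\alpha=-Ky+O(r^2).
\]
So $\dot\vartheta=\cos^2\vartheta+K\sin^2\vartheta+O(r)$, and both $\dot s$ and $\dot\vartheta$ have positive lower bounds near $\gamma$.

Pass to the universal cover $s,\vartheta\in\R$ of the punctured neighbourhood. The surface $\{s=0\}$ covers a punctured Poincar\'e section, with return map $P$. The surface $\{\vartheta=0\}$ covers the end of $A$. By the lower bounds, the flow identifies the germs of these surfaces along $r=0$. The local invariant manifolds of $\gamma$ cut the first surface into lifted quadrants $C_j$, $j\in\mathbb Z$, and hence cut the second into corresponding strips $C_j'$.

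In one period $\ell$, the invariant manifolds turn through an angle $n\pi$ with $n\ge1$. So the deck map $s\mapsto s+\ell$ shifts the strips by $2n$ places, and they project to $2n$ sectors filling a neighbourhood of the pole. The deck map $(s,\vartheta)\mapsto(s-2\ell,\vartheta-2\pi n)$ preserves each lifted invariant manifold. Its action on orbits is $P^2$ when read on $C_j$, and $F^n$ when read on $C_j'$. Thus $F^n$ on each sector is conjugate to $P^2$ on a quadrant, and the Grobman--Hartman theorem applies. The same argument works for the reverse of $\gamma$.
\end{proof}

Choose a power $f$ of $F$ for which both poles are saddles. All its other fixed points are hyperbolic, so they are saddles or flips. Every fixed point is therefore isolated, and there are finitely many. Proposition \ref{sphere} gives a homoclinic connection, which is transverse because $Q\in\K$. This proves Theorem \ref{t2}. \qed

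\end{document}
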